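\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Ev{\mathsf{E}}
\def\Od{\mathsf{O}}

\title{A short proof that proper $3$-colorings of $\Z^2$ are Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ray and Spinka proved that the zero-slope Gibbs measure for proper 3-colorings of $\Z^2$ is Bernoulli. We give a short proof which needs no Russo--Seymour--Welsh estimates and does not assume delocalization of the height function. It rests on the observation that a single color class is a monotone system. The proof also shows that the measure is a finitary factor of an i.i.d.\ process, which answers a question of Ray and Spinka.
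\end{abstract}

\maketitle

\section{Introduction}

A \textbf{coloring} of a set $D \subset \Z^2$ is a map $f \colon D \to \{0,1,2\}$ which takes different values at nearest neighbors. Write $\Ev$ and $\Od$ for the sets of even and odd vertices of $\Z^2$, and $\partial D$ for the set of vertices of $D$ adjacent to $D^c := \Z^2 \setminus D$. For finite $D$ and distinct colors $i,j$, let $\mu^{ij}_D$ be the law of a uniformly chosen coloring of $D$ which equals $i$ on $\partial D \cap \Ev$ and $j$ on $\partial D \cap \Od$. Call $D$ \textbf{simply connected} if both $D$ and $D^c$ are connected.

A measure on colorings of $\Z^2$ is a \textbf{factor} of an i.i.d.\ process $Y=(Y_v)_{v \in \Z^2}$ if it is the law of $\varphi(Y)$ for a measurable map $\varphi$ commuting with translations. The factor is \textbf{finitary} if, almost surely, the color of the origin is determined by the values of $Y$ in some finite box. The measure is \textbf{Bernoulli} if, under the action of the translations, it is isomorphic to an i.i.d.\ process.

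\begin{thm}\label{thm:main}
As $D \uparrow \Z^2$ along finite simply connected sets, $\mu^{ij}_D$ converges to a translation-invariant measure $\mu$ which does not depend on $i$ and $j$. The measure $\mu$ is Bernoulli. Moreover, it is a finitary factor of an i.i.d.\ process.
\end{thm}

The first two sentences are the main theorem of Ray and Spinka~\cite{RS}, and the third answers a question in their introduction. Their proof starts from the Russo--Seymour--Welsh theory for the height function~\cite{CPST,DHLRR}. It counts level loops across scales, builds an iterative coupling from these counts, and verifies the very weak Bernoulli condition. It also gives a power-law rate of mixing. Our argument is qualitative and gives no rate.

We look at the set of vertices of one color. This set is a monotone system, once inclusion is reversed on the odd sublattice (Lemma~\ref{lem:monotone}). Coupling from the past therefore produces its two extreme states from i.i.d.\ variables, and it remains to see that these states coincide and that the other two colors form finite components. Both facts follow from one statement about absence of percolation, which we prove in full. We quote only three classical results: the Harris--FKG inequality, the Burton--Keane bound on the number of ends, and the theorem that factors of i.i.d.\ processes are Bernoulli.

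\medbreak
\noindent\textbf{Related results.}
Coupling from the past is due to Propp and Wilson~\cite{PW}. It was used to construct factors for monotone models by van den Berg and Steif~\cite{BS}, by H\"aggstr\"om, Jonasson and Lyons~\cite{HJL}, and by Harel and Spinka~\cite{HS}. Proposition~\ref{prop:cftp} is an instance of their construction, with the color class in the role that the random-cluster model plays for the Potts model. Conditioning on one color class and resampling the other two is the basis of the Wang--Swendsen--Koteck\'y algorithm~\cite{WSK}. We have not found Lemma~\ref{lem:monotone} in the literature. Its closest relatives are the FKG properties of the absolute value of the height function~\cite{BHM} and of the height modulo 4 on one sublattice~\cite{GP,Lis}.

The absence of percolation that we need is a form of the delocalization theorem of Chandgotia, Peled, Sheffield and Tassy~\cite{CPST}; see~\cite{GP,GL} for later proofs. The monotonicity of a color class makes its proof short. As in Glazman and Lammers~\cite{GL}, we first obtain ergodicity from a monotone marginal. We then compare the height function with a shifted independent copy by cluster swapping, an idea taken from~\cite{She,CPST}.

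\section{Monotonicity of a color class}\label{sec:monotone}

Let $\Lambda_n := [-n,n]^2 \cap \Z^2$, let $e_1:=(1,0)$, and let $|x|$ denote the $\ell^1$ norm of $x$. Paths and components refer to nearest-neighbor adjacency, and a set \textbf{percolates} if it has an infinite component. Convergence of sets and functions on $\Z^2$ is pointwise. A random element of an ordered product space is \textbf{associated} if any two increasing events depending on finitely many coordinates are non-negatively correlated.

A \textbf{height function} is an integer-valued function which is even on $\Ev$ and changes by $\pm1$ along each edge. Every coloring $f$ of $\Z^2$ is the reduction modulo 3 of a height function $h$, unique up to adding a multiple of 6. Indeed, $f$ prescribes the increments of $h$, and their sum around a face is an even multiple of 3 lying in $[-4,4]$, hence zero. The value of $h(v)$ modulo 6 records precisely the color and the parity of $v$.

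We use the i.i.d.\ process $Y_v=(S_v,T_v,U_{v,1},U_{v,2},\dots)$, whose entries are independent, with $S_v$ uniform on $\{1,2\}$ and the others uniform on $[0,1]$.

\subsection{From independent sets to colorings}
A set $I \subset \Z^2$ is an \textbf{independent set} if no two of its vertices are adjacent. Each component of $I^c$ then has exactly two colorings by the colors 1 and 2. Define a coloring $F(I)$ of $\Z^2$ as follows. Give color 0 to $I$. On each finite component of $I^c$, use the coloring in which the vertex $v$ minimizing $T_v$ has color $S_v$. On infinite components, put 1 on $\Ev$ and 2 on $\Od$. Clearly,
\begin{equation}\label{eq:cont}
I_n \to I \text{ and $I^c$ does not percolate} \quad\Longrightarrow\quad F(I_n) \to F(I).
\end{equation}

For a finite set $V$ and an independent set $\xi$, let $\nu^\xi_V$ be the probability measure on independent sets agreeing with $\xi$ outside $V$ given by
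\[ \nu^\xi_V(I) \propto 2^{k_V(I)}, \]
where $k_V(I)$ is the number of components of $I^c$ which meet $V$ or contain a neighbor of $V$. We will often use the diamonds
\[ D_n := \{x : |x| \le 2n\} \qquad\text{and}\qquad V_n := D_n \setminus \partial D_n .\]
Since $\partial D_n \subset \Ev$, we have $\mu^{01}_{D_n}=\mu^{02}_{D_n}$.

\begin{lemma}\label{lem:rep}
Let $I$ be a random independent set which is a function of $(T,U)$.
\begin{enumerate}[(i)]
\item If $D$ is finite and simply connected and $I \sim \nu^\emptyset_{D \setminus \partial D}$, then $F(I)_{|D} \sim \mu^{12}_D$.
\item If $I \sim \nu^{\Ev}_{V_n}$, then $F(I)_{|D_n} \sim \mu^{01}_{D_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $(T,U)$, the finite components of $I^c$ are colored uniformly and independently. It therefore suffices to count the colorings with a given zero set. In (i), put $V:=D \setminus \partial D$. The set $V^c=D^c \cup \partial D$ is connected, so it lies in one infinite component of $I^c$, whose coloring is forced by the boundary condition. All other components lie in $V$, so the count is $2^{k_V(I)-1}$. In (ii), we have $\partial D_n \subset I$, so the components counted by $k_{V_n}(I)$ are those of $V_n \setminus I$, and the count is $2^{k_{V_n}(I)}$.
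\end{proof}

\subsection{Monotone updates}
Order the independent sets by
\[ I \preceq J \quad\iff\quad I \cap \Ev \subset J \cap \Ev \quad\text{and}\quad I \cap \Od \supset J \cap \Od .\]
The largest element is $\Ev$ and the smallest is $\Od$. Let $j_v(I)$ be the number of components of $(I \cup \{v\})^c$ containing a neighbor of $v$. If $v \in V$ has no neighbor in $I$, then $k_V(I \cup \{v\})-k_V(I \setminus \{v\})=j_v(I)-1$. Hence, under $\nu^\xi_V$, the conditional probability that $v \in I$ given the rest of $I$ is
\[ p_v(I) := \begin{cases} 0 & \text{if $v$ has a neighbor in $I$},\\ 2^{j_v(I)}/(2^{j_v(I)}+2) & \text{otherwise}. \end{cases} \]
This depends on neither $V$ nor $\xi$, and is at most $8/9$. The \textbf{update} at $v$ with parameter $u \in [0,1]$ replaces $I$ by $I \cup \{v\}$ if $u<p_v(I)$, and by $I \setminus \{v\}$ otherwise. The following lemma is the main observation of the paper.

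\begin{lemma}\label{lem:monotone}
Every update preserves the order $\preceq$.
\end{lemma}
\begin{proof}
Translation by $e_1$ reverses the order, so it suffices to show that $p_v(I) \le p_v(J)$ when $v$ is even and $I \preceq J$. We may assume that $v$ has no neighbor in $I$. Its neighbors are odd, so it has none in $J$ either, and we may assume that $v$ belongs to both sets.

Let $a$ and $b$ be neighbors of $v$ lying in different components of $I^c$. There is then a coloring of $\Z^2$ with zero set $I$ in which $a$ has color 1 and $b$ has color 2. Its height function, normalized by $h(v)=0$, has $h(a)=1$ and $h(b)=-1$. Every path from $a$ to $b$ therefore visits a vertex of height 0. Such a vertex lies in $I \cap \Ev$, and hence in $J$. Thus $a$ and $b$ lie in different components of $J^c$. This shows that $j_v(I) \le j_v(J)$.
\end{proof}

\begin{prop}\label{prop:cftp}
There are associated random sets $X^\xi_V \sim \nu^\xi_V$ such that $X^\xi_V$ is a function of the restriction of $(T,U)$ to $V$, the map $(V,\xi,T,U) \mapsto X^\xi_V$ commutes with the automorphisms of $\Z^2$, and
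\begin{equation}\label{eq:sandwich}
X^{\Od}_V \preceq X^\xi_W \preceq X^{\Ev}_V \qquad\text{for all finite $V \subset W$ and all $\xi$.}
\end{equation}
\end{prop}
\begin{proof}
Let $\Phi_{V,t}$ be the map which updates the vertices $v \in V$ in increasing order of $T_v$, with parameters $U_{v,t}$. Given $T$, it preserves $\nu^\xi_V$. Define
\[ X^\xi_V := \lim_{t \to \infty} \Phi_{V,1} \circ \cdots \circ \Phi_{V,t}(\xi). \]
Almost surely, there is a $t$ with $U_{v,t} \ge 8/9$ for all $v \in V$, and then $\Phi_{V,t}$ empties $V$. So the limit exists, and it is unchanged if the initial set $\xi$ is replaced by a sample of $\nu^\xi_V$ independent of $Y$. It follows that $X^\xi_V$ has law $\nu^\xi_V$, even conditionally on $T$.

Given $T$, Lemma~\ref{lem:monotone} shows that $X^\xi_V$ is decreasing in $U_{v,t}$ for even $v$ and increasing in $U_{v,t}$ for odd $v$. By Harris's inequality, $\nu^\xi_V$ is associated.

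For the upper bound in~\eqref{eq:sandwich}, run the updates in $W$ from $\xi$ alongside the updates in $V$ from $\Ev$. An update in $V$ acts on both sets and keeps them ordered. An update at $v \in W \setminus V$ acts only on the first, and cannot break the order because the second agrees with $\Ev$ at $v$. The lower bound is symmetric.
\end{proof}

By~\eqref{eq:sandwich}, the monotone limits
\[ X^+ := \lim_{V \uparrow \Z^2} X^{\Ev}_V \qquad\text{and}\qquad X^- := \lim_{V \uparrow \Z^2} X^{\Od}_V \]
exist and satisfy $X^- \preceq X^+$. Both are associated. As functions of $Y$, they commute with the automorphisms which preserve parity, and they are exchanged by the other automorphisms. In particular, $X^-$ has the law of $X^++e_1$.

\section{Proof outline}

We now reduce Theorem~\ref{thm:main} to the following statement, which is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:no-perc}
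Almost surely, $(X^+ \cap \Od)^c$ does not percolate.
\end{thm}

From here on we write $f_n := F(X^{\Ev}_{V_n})$. By Lemma~\ref{lem:rep}, its restriction to $D_n$ has law $\mu^{01}_{D_n}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a vertex $v$. Let $B_n$ be the event that $v$ is joined to $\partial D_n$ by a path on which $f_n \in \{0,1\}$. The colors alternate along such a path and its endpoint is an even vertex of color 0, so the path avoids $X^{\Ev}_{V_n} \cap \Od$. Since $X^{\Ev}_{V_n} \to X^+$, Theorem~\ref{thm:no-perc} gives $\P(B_n) \to 0$. Outside $B_n$, exchanging the colors 0 and 1 on the component of $v$ in $\{f_n \ne 2\}$ is an involution which respects the boundary condition. Hence
\[ \big|\P(f_n(v)=0)-\P(f_n(v)=1)\big| \le \P(B_n) \to 0 .\]
The colors 1 and 2 are equally likely at $v$, so $\P(v \in X^+)=1/3$. This holds for every $v$, so $\P(v \in X^-)=1/3$ as well. One of these two events contains the other, and we conclude that
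\[ X^+=X^-=:X \qquad\text{almost surely.} \]

Let $\mu$ be the law of $F(X)$. By Theorem~\ref{thm:no-perc}, all components of $X^c$ are finite. Therefore $F(X)$, as a function of $Y$, commutes with all translations, and $\mu$ is a translation-invariant factor of an i.i.d.\ process. Every factor of an i.i.d.\ process on $\Z^2$ is Bernoulli, by the theorem of Ornstein and Weiss~\cite{OW}.

To see that the factor is finitary, consider the finite set consisting of the origin, its component in $X^c$ (if any), and the neighbors of that component. For some $n$, this set lies in $\Lambda_n$ and $X^{\Od}_{\Lambda_n}$ agrees with $X^{\Ev}_{\Lambda_n}$ on it. By~\eqref{eq:sandwich}, $Y_{|\Lambda_n}$ then determines the color of the origin.

It remains to prove convergence. By~\eqref{eq:sandwich}, $X^\xi_V \to X$ as $V \uparrow \Z^2$, for every $\xi$. Thus \eqref{eq:cont} and Lemma~\ref{lem:rep} give $\mu^{12}_D \to \mu$ along simply connected sets, and also $\mu^{01}_{D_n} \to \mu$. Comparing these limits along $D_n$ shows that $\mu$ is invariant under a cyclic permutation of the colors. By construction, it is also invariant under exchanging 1 and 2. So $\mu^{ij}_D \to \mu$ for all distinct $i,j$.
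\end{proof}

\subsection{Preliminary results}
We use the FKG inequality~\cite{FKG} in the following form: the uniform measure on a finite set of functions which is closed under pointwise maximum and minimum is associated. We also use the conclusion of the Burton--Keane count of trifurcations. A connected set has \textbf{at least three ends} if deleting some finite set from it leaves at least three infinite components.

\begin{thm}[Burton--Keane~\cite{BK}; see also~\cite{BLPS}]\label{thm:BK}
If the law of $\omega \subset \Z^2$ is invariant under even translations, then almost surely no component of $\omega$ has at least three ends.
\end{thm}

This is usually stated for laws invariant under all translations. One reduces to that case by shifting $\omega$ by a uniform element of $\{0,e_1\}$.

Say that a set $A$ \textbf{spans} $\Lambda_n$ if some component of $A \cap \Lambda_n$ meets all four sides of $\Lambda_n$. A left-to-right path meets every top-to-bottom path, so two disjoint sets cannot both span $\Lambda_n$. The next lemma is the usual combination of Theorem~\ref{thm:BK} with Zhang's argument (see~\cite[Lemma~11.12]{Gri}).

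\begin{lemma}\label{lem:span}
Let $\omega \subset \Z^2$ be an associated random set with the following two properties.
\begin{enumerate}[(a)]
\item Its law is invariant under parity-preserving automorphisms and ergodic under even translations.
\item For every $r$ there is a random set $\omega' \supset \omega \cup \Lambda_r$, with $\omega' \setminus \omega$ finite, whose law is absolutely continuous with respect to that of $\omega$.
\end{enumerate}
If $\omega$ percolates with positive probability, then $\P(\omega\text{ spans }\Lambda_n) \to 1$.
\end{lemma}
\begin{proof}
The number $N \ge 1$ of infinite components is almost surely constant. If $1<N<\infty$, then for large $r$ the box $\Lambda_r$ meets all of them with positive probability, and on this event $\omega'$ has only one. If $N=\infty$, then for large $r$ it meets three of them with positive probability, and on this event $\omega'$ has a component with at least three ends. Absolute continuity and Theorem~\ref{thm:BK} exclude both cases, so $N=1$.

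Let $\varepsilon_r$ be the probability that the infinite component misses $\Lambda_r$. For $n>r$, consider the four events that $\Lambda_r$ is not joined in $\omega \cap \Lambda_n$ to a given side of $\Lambda_n$. They are decreasing and equally likely, and their intersection has probability at most $\varepsilon_r$. By association, each has probability at most $\varepsilon_r^{1/4}$. Since $N=1$, almost surely for all large $n$, the vertices of $\Lambda_r$ which are joined in $\omega$ to $\partial\Lambda_n$ lie in a single component of $\omega \cap \Lambda_n$. Thus $\liminf_n \P(\omega\text{ spans }\Lambda_n) \ge 1-4\varepsilon_r^{1/4}$. Now let $r \to \infty$.
\end{proof}

\subsection{Proof strategy}
We apply Lemma~\ref{lem:span} twice. The first application shows that the complement of the \emph{even} part of $X^+$ does not percolate, so that $f_n$ converges almost surely. If Theorem~\ref{thm:no-perc} were false, the height functions of the $f_n$ would then converge too, to an ergodic field symmetric about 0. Shifting it gives a field symmetric about 1, and the second application shows that these two fields cannot both exist.

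\section{Proof of Theorem~\ref{thm:no-perc}}\label{sec:proof}

\subsection{The even part}

\begin{lemma}\label{lem:even}
Almost surely, $(X^+ \cap \Ev)^c$ does not percolate.
\end{lemma}
\begin{proof}
Say that $A$ \textbf{blocks} $\Lambda_n$ if $A^c$ does not span $\Lambda_n$. Given a coloring $f$ of $\Z^2$ with height function $h$, let $k$ be the largest integer for which $\{h \ge k\}$ spans $\Lambda_n$. Then neither $\{h>k\}$ nor $\{h<k\}$ spans $\Lambda_n$, so $\{h=k\}$ blocks it. Consequently, at least one of the six sets
\[ \{f=c\} \cap \Ev, \quad \{f=c\} \cap \Od, \qquad c \in \{0,1,2\}, \]
blocks $\Lambda_n$. Apply this to $f_m$, with $\Lambda_n \subset V_m$. By Lemma~\ref{lem:rep}(i) with the colors permuted, each of the classes $\{f_m=1\}$ and $\{f_m=2\}$ is distributed in $V_m$ as $X^\emptyset_{V_m}$. The class $\{f_m=0\}$ is $X^{\Ev}_{V_m}$. So~\eqref{eq:sandwich} and a union bound give
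\[ 1 \le 3\,\P\big(X^{\Ev}_{V_m} \cap \Ev\text{ blocks }\Lambda_n\big) + 3\,\P\big(X^{\Od}_{V_m} \cap \Od\text{ blocks }\Lambda_n\big) .\]
Put $\omega^+ := (X^+ \cap \Ev)^c$ and $\omega^- := (X^- \cap \Od)^c$. Letting $m \to \infty$, we obtain
\begin{equation}\label{eq:third}
\P(\omega^+\text{ does not span }\Lambda_n)+\P(\omega^-\text{ does not span }\Lambda_n) \ge \tfrac13 \qquad\text{for all }n.
\end{equation}

We check that Lemma~\ref{lem:span} applies to $\omega^+$. It is associated, being a decreasing function of $X^+$. It satisfies (a), being a function of $Y$ which commutes with parity-preserving automorphisms. For (b), take $\omega' := \omega^+ \cup \Lambda_r$. Deleting a vertex of $V$ from an independent set divides its weight by at most 8. Summing over the subsets of $\Lambda_r$, we get, for $V \supset \Lambda_r$ and every event $A$,
\[ \P(X^{\Ev}_V \setminus \Lambda_r \in A) \le 9^{|\Lambda_r|}\, \P(X^{\Ev}_V \in A) .\]
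This inequality passes to $X^+$ for cylinder events, and hence for all events, which gives (b).

Since $\omega^-$ has the law of $\omega^++e_1$, the lemma applies to it too. If $\omega^+$ percolated with positive probability, both terms in~\eqref{eq:third} would tend to 0.
\end{proof}

\subsection{The odd part}

\begin{proof}[Proof of Theorem~\ref{thm:no-perc}]
Suppose that $(X^+ \cap \Od)^c$ percolates with positive probability. By ergodicity, it does so almost surely.

\smallskip
\noindent\textbf{Step 1: the heights converge.}
Let $h_n$ be the height function of $f_n$ which vanishes on $\Ev \setminus V_n$. This normalization is possible because heights on that set are multiples of 6, and any two of its vertices are linked within it by steps of length 2. On $D_n$, the function $h_n$ is uniform among the height functions vanishing on $\partial D_n$. It is therefore associated, and has the law of $-h_n$.

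By Lemma~\ref{lem:even}, $(X^+)^c$ does not percolate, so $f_n \to F(X^+)$ by~\eqref{eq:cont}. Let $x$ belong to an infinite component of $(X^+ \cap \Od)^c$. By~\eqref{eq:sandwich}, this component avoids $X^{\Ev}_{V_n} \cap \Od$, so $h_n \ne \pm 3$ on it. It also meets $\Ev \setminus V_n$, where $h_n=0$. Hence $|h_n(x)| \le 2$ for all $n$. Since $h_n(x)$ modulo 6 is eventually constant, so is $h_n(x)$. The increments of $h_n$ converge as well, so $h_n$ converges almost surely to a height function $h$.

The limit $h$ is associated and has the law of $-h$. It is the unique height function of $F(X^+)$ with $|h| \le 2$ on the infinite components of $(X^+ \cap \Od)^c$. Thus, as a function of $Y$, it commutes with parity-preserving automorphisms. Let $\tilde h$ be an independent copy of $h$, and define a height function $h'$ and a set $\omega$ by
\[ h'(x) := 1+\tilde h(x-e_1), \qquad \omega := \{h'>h\} .\]
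The pair $(h,h')$ has the law of $(-h,2-h')$, and $h'-h$ takes even values. Therefore
\begin{equation}\label{eq:self}
\omega \text{ and } \omega^c \text{ have the same law.}
\end{equation}

\smallskip
\noindent\textbf{Step 2: local moves.}
Two height functions on a box which agree on its boundary are equally likely to be the restriction of $h_n$, once $n$ is large. This property passes to $h$, to $h'$, and to the pair $(h,h')$. Call a measurable map, defined on some event of pairs of height functions, a \textbf{local move} if it produces such a pair by changing finitely many values. Its domain splits into countably many events, on each of which it replaces one fixed pattern in a box by another with the same boundary values. On each of these events it preserves probability. Hence the preimage of a null set under a local move is null, and an injective local move preserves probability.

\smallskip
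\noindent\textbf{Step 3: $\omega$ does not percolate.}
We check that Lemma~\ref{lem:span} applies to $\omega$. It is associated, being an increasing function of the independent associated fields $-h$ and $h'$. It satisfies (a), because $h$ and $\tilde h$ are equivariant functions of two independent copies of $Y$.

For (b), we first note that $h'(x)+|x| \to \infty$ almost surely as $|x| \to \infty$. Indeed, this quantity does not decrease under a step away from the origin, so it suffices to consider the four half-axes. Along each it is monotone, and it diverges in probability because the law of $h'(x)$ depends only on the parity of $x$. Now let $R$ be the least even integer with $R-|x|>h(x)$ for all $x \in \Lambda_r$, and put
\[ h''(x) := \max\{h'(x),\,R-|x|\} .\]
This is a height function which differs from $h'$ at finitely many vertices. So $(h,h') \mapsto (h,h'')$ is a local move, and $\omega' := \{h''>h\}$ satisfies (b) by Step 2.

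The sets $\omega$ and $\omega^c$ cannot both span $\Lambda_n$, so~\eqref{eq:self} gives $\P(\omega\text{ spans }\Lambda_n) \le 1/2$. By Lemma~\ref{lem:span}, all components of $\omega$ are almost surely finite.

\smallskip
\noindent\textbf{Step 4: swapping a component.}
Fix a vertex $x$. On the event $x \in \omega$, let $K$ be the component of $x$ in $\omega$. The difference $h'-h$ is even and changes by at most 2 along an edge, so
\begin{equation}\label{eq:boundary}
h=h' \quad\text{at every vertex outside $K$ with a neighbor in $K$.}
\end{equation}
As $K$ is finite, exchanging the values of $h$ and $h'$ on $K$ is a local move. It is injective, since afterwards $K$ is the component of $x$ in $\{h'<h\}$. By Step 2 and~\eqref{eq:self},
\[ \tfrac12 = \P\big(h'(x)>h(x)\big) \le \P\big(h'(x)<h(x)\big) = \tfrac12-\P\big(h'(x)=h(x)\big) .\]
Since $x$ was arbitrary, $h$ and $h'$ almost surely agree nowhere. But with probability $1/2$ the origin lies in a finite component of $\omega$, and then they agree somewhere by~\eqref{eq:boundary}. This contradiction proves the theorem.
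\end{proof}

\end{document}
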